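\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main_thm}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Real places and the largest trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari's theorem on real places of hyperbolic once-punctured torus bundles
follows from one trace identity, applied where a trace is largest.
\end{abstract}

\maketitle

\section{Introduction}

The holonomy of a finite volume hyperbolic $3$-manifold determines two number
fields. The \emph{trace field} $K$ is generated by the traces of its elements,
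and the \emph{invariant trace field} $k \subset K$ by the squares of these
traces; see \cite{MacReid}. A \emph{real place} of either field is an embedding
of it in $\R$.

Few topological hypotheses are known to restrict these fields. Calegari
\cite{Calegari} found one: if the manifold fibers over the circle with fiber a
once-punctured torus, then $K$ has no real place. For many other fibers the
corresponding statement is false \cite{Sinick}.

Calegari's proof computes a relative Euler class in two ways. He also points out
a shorter route through theorems of Goldman \cite{Goldman} and Neumann--Reid
\cite{Neumann_Reid}. Either way, one has to recognize certain real
representations as holonomies of hyperbolic structures on the fiber. In this
paper we replace that step, and the machinery around it, by choosing the largest
of finitely many real numbers.

\subsection{Statement of results}

In \S 2 we attach a nonzero number $t(u) \in k$ to each slope $u$ on the fiber,
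and verify the classical identity
$$t(u+v)\,t(u-v) = \bigl(t(u)+t(v)\bigr)^2.$$

In \S 3 we show that $t$ takes both signs at every real place of $k$. This one
observation gives both parts of Calegari's theorem.

\begin{main_thm}[Calegari]
Suppose that $M$ is an oriented hyperbolic $3$-manifold which fibers over $S^1$
with fiber a once-punctured torus.
\begin{enumerate}
\item The trace field $K$ of $M$ has no real place.
\item If the invariant trace field $k$ of $M$ has a real place, then
$H_1(M;\Z)$ has an element of order $2$.
\end{enumerate}
\end{main_thm}

The proof uses no characteristic classes, no Teichm\"uller theory and no
discreteness criterion. It does not lift the holonomy of $M$ to $\SL(2,\C)$, or
conjugate any representation into a real group. Its only inputs are the basic
facts recalled in \S\ref{holonomy} and \S\ref{slopes}.

\subsection{Acknowledgements}

The ingredients are classical, and we claim only the way they are put together.
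The closest work in method is Bowditch's. He studies traces as a function on the
vertices of the Farey tessellation in \cite{Bowditch_Markoff}, following
Markoff, and treats the functions invariant under the monodromy of a torus bundle
in \cite{Bowditch_bundles}. The strip of triangles along the axis of the
monodromy appears in Floyd--Hatcher \cite{Floyd_Hatcher}. The trace identity is
Fricke's, and is also a case of Penner's Ptolemy relation \cite{Penner}.

\section{Slopes, axes, traces}

\subsection{Holonomy and monodromy}\label{holonomy}

Let $M$ be as in Theorem A, with fiber $T$ and monodromy $\phi$. The holonomy of
the complete hyperbolic structure restricts to a faithful representation
$$\rho:\pi_1(T) \to \PSL(2,\C)$$
of a free group of rank $2$, and a loop around the puncture has parabolic image.

We also write $\phi$ for the matrix in $\SL(2,\Z)$ by which the monodromy acts on
$H_1(T;\Z) = \Z^2$. It satisfies $|\tr\phi|>2$. Otherwise a power of the
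monodromy would preserve an essential curve, and $M$ would not be atoroidal.

\subsection{Slopes}\label{slopes}

A \emph{slope} is a primitive vector $u = (p,q) \in \Z^2$, taken up to sign and
identified with $p/q \in \partial\H^2$. Each slope is represented by an
unoriented simple closed curve $\gamma_u \subset T$, unique up to isotopy.

Joining $u$ to $v$ by a geodesic whenever $u,v$ is a basis of $\Z^2$ gives the
\emph{Farey tessellation} of $\H^2$ by ideal triangles. It is locally finite and
$\SL(2,\Z)$-invariant. The two triangles on the edge $uv$ have third vertices
$u+v$ and $u-v$.

For each such edge, $\pi_1(T)$ has a free basis $a,b$ for which
$a,\,b,\,ab,\,ab^{-1}$ represent $\gamma_u,\,\gamma_v,\,\gamma_{u+v},\,
\gamma_{u-v}$ and $aba^{-1}b^{-1}$ is a loop around the puncture. This is visible
on $(\R^2 - \Z^2)/\Z^2$ for the standard basis, and a linear change of
coordinates gives the general case.

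\subsection{The axis}\label{axis}

Since $|\tr\phi|>2$, the matrix $\phi$ acts on $\H^2$ by translation along a
geodesic $\ell$. The endpoints of $\ell$ are the eigendirections of $\phi$. They
are irrational, because a rational eigenvalue would have to be $\pm 1$. So $\ell$
passes through each triangle it meets by crossing two of its sides.

Let $V$ be the set of endpoints of the edges that cross $\ell$. It is nonempty
and $\phi$-invariant, and it has two further properties.
\begin{enumerate}
\item[(a)] \emph{$V$ consists of finitely many $\phi$-orbits.} Indeed, a compact
fundamental segment of $\ell$ meets only finitely many edges.
\item[(b)] \emph{If $uv$ crosses $\ell$, then $u+v$ and $u-v$ are in $V$.}
Indeed, $\ell$ crosses a second side of each of the two triangles on $uv$.
\end{enumerate}

\subsection{Traces}

For a slope $u$, put
$$t(u) = \tr^2 \rho(\gamma_u) \in k.$$
This does not depend on an orientation of $\gamma_u$, a basepoint, or a lift of
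$\rho(\gamma_u)$ to $\SL(2,\C)$. We have $t(\phi u) = t(u)$, since $\gamma_u$ and
$\phi(\gamma_u)$ are freely homotopic in $M$. We also have $t(u) \ne 0$, since an
element of $\PSL(2,\C)$ with trace zero has order $2$.

\begin{lemma}\label{identity}
For every edge $uv$ of the Farey tessellation,
$$t(u+v)\,t(u-v) = \bigl(t(u)+t(v)\bigr)^2.$$
\end{lemma}
\begin{proof}
Take $a,b$ as in \S\ref{slopes}, lift $\rho(a),\rho(b)$ to $A,B \in \SL(2,\C)$,
and put $C = ABA^{-1}B^{-1}$. Since $C$ is parabolic, $\tr C = \pm 2$.

If $\tr C = 2$, conjugate so that
$C = \left(\begin{smallmatrix} 1&1\\ 0&1 \end{smallmatrix}\right)$. Then
$\tr(CX) - \tr X$ is the lower left entry of $X$. It vanishes for $X = B$ and for
$X = A^{-1}$, because in these cases $CX$ is conjugate to $X$. So $A$ and $B$ are
upper triangular, and the free group $\rho(\pi_1(T))$ is solvable, which is
absurd. Hence $\tr C = -2$.

By Cayley--Hamilton, $\tr X \tr Y = \tr(XY) + \tr(XY^{-1})$ in $\SL(2,\C)$.
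Taking $(X,Y)$ to be $(AB,\,BA^{-1})$ and then $(A,\,BAB^{-1})$ gives
\begin{align*}
\tr(AB)\tr(AB^{-1}) &= \tr(ABAB^{-1}) + \tr^2 B - 2,\\
\tr^2 A &= \tr(ABAB^{-1}) + \tr C.
\end{align*}
Subtracting, we get $\tr(AB)\tr(AB^{-1}) = \tr^2 A + \tr^2 B$. Now square both
sides.
\end{proof}

\section{Signs at a real place}

\subsection{Homology}\label{homology}

Abelianizing $\pi_1(M) = \pi_1(T) \rtimes \Z$ gives
$$H_1(M;\Z) = \Z \oplus \coker(\phi - I).$$
The second summand is finite, of order $|\det(\phi-I)| = |2 - \tr\phi|$. So if
$\phi$ fixes a nonzero vector mod $2$, this order is even, and $H_1(M;\Z)$ has an
element of order $2$.

\subsection{The largest trace}

\begin{main_thm}
The field $K$ has no real place. If $k$ has a real place, then $H_1(M;\Z)$ has an
element of order $2$.
\end{main_thm}
\begin{proof}
Let $\sigma$ be a real place of $k$, and put $f = \sigma \circ t$. This function
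is real, nowhere zero and $\phi$-invariant, and it satisfies the identity of
Lemma~\ref{identity}.

By (a), we can choose $u \in V$ at which $|f|$ takes its largest value on $V$.
Let $uv$ be an edge that crosses $\ell$. By (b),
$$\bigl(f(u)+f(v)\bigr)^2 = f(u+v)\,f(u-v) \le f(u)^2.$$
Therefore \emph{$f(u)$ and $f(v)$ have opposite signs}.

If $K$ had a real place, we could take $\sigma$ to be its restriction to $k$.
Every value of $f$ would then be the square of a real number, and none could be
negative. This proves (1).

For (2), note that every Farey triangle has one vertex in each of the three
nonzero classes of $(\Z/2\Z)^2$. Passing from a triangle to its neighbor across
an edge $xy$ exchanges $x+y$ with $x-y$. These two vertices agree mod $2$, and
$f$ has the same sign at both, since $f(x+y)f(x-y)$ is a nonzero square. Any two
triangles are joined by a chain of neighbors, so the sign of $f$ at a slope
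depends only on its class mod $2$.

Both signs occur, so exactly one of the three classes has a sign different from
the other two. As $\phi$ preserves $f$, it fixes that class, and
\S\ref{homology} finishes the proof.
\end{proof}

\begin{remark}
For comparison, the shorter route indicated in \cite{Calegari} goes as follows.
A real place of $K$ gives a nonzero real solution of $x^2+y^2+z^2 = xyz$. Such a
solution is the character of a complete hyperbolic structure on $T$; see
\cite{Goldman}, \cite{Goldman_torus}. A mapping class that preserves such a
structure has finite order, which gives (1). Then (2) is deduced from the
comparison of $K$ with $k$ in \cite[Corollary 2.3]{Neumann_Reid}. None of these
three results is used above.
\end{remark}

\begin{remark}
Only simple closed curves in the fiber enter the proof. So their traces already
generate a field with no real place.
\end{remark}

\begin{example}
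The figure eight knot complement has monodromy
$\phi = \left(\begin{smallmatrix} 2&1\\ 1&1 \end{smallmatrix}\right)$. With
$u = (1,0)$ and $v = (0,1)$ we have $\phi v = u+v$ and $\phi(u-v) = u$, so
Lemma~\ref{identity} reads
$$t(u)\,t(v) = \bigl(t(u)+t(v)\bigr)^2.$$
Thus $t(u)/t(v) \in k$ is a primitive cube root of unity, and $k$ has no real
place. This agrees with (2), since $H_1(M;\Z) = \Z$.

The hypothesis of (2) does hold for some bundles. Calegari \cite{Calegari}
records that the census manifold m039 is a once-punctured torus bundle with $k$
cubic and $H_1(M;\Z) = \Z \oplus \Z/4\Z$.
\end{example}

\end{document}
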